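\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts, ytableau}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\fS{{\mathfrak S}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cQ{{\mathcal Q}}
\def\cW{{\mathcal W}}
\def\cZ{{\mathcal Z}}
\def\ve{\varepsilon}
\def\too{\longrightarrow}
\def\ISp{I^{\rm Sp}}
\def\Ker{\operatorname{Ker}}
\def\Cok{\operatorname{Coker}}
\def\Tor{\operatorname{Tor}}
\def\sgn{\operatorname{sgn}}

\title[Resolving two-row Specht ideals by Koszul complexes]{The minimal free resolution\\ of the Specht ideal of shape $(n-d,d)$\\ via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

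\begin{document}

\begin{abstract}
Let $\ISp_{(n-d,d)} \subset K[x_1,\ldots,x_n]$ be the Specht ideal of a partition with two rows, where $K$ has characteristic zero. Shibata and Yanagawa wrote down its minimal free resolution with explicit differential maps. We give a short proof of their theorem. The two linear strands of the resolution are the kernel and the cokernel of a derivation acting between two acyclic complexes, and these are obtained from Koszul complexes. The proof needs no Garnir relations and no prior knowledge of the ideal, such as its Hilbert series or the Cohen--Macaulay property.
\end{abstract}

\maketitle

\section{Introduction}
We work over a field $K$ of characteristic zero, and put $R=K[x_1,\ldots,x_n]$ and $[n]=\{1,\ldots,n\}$. Let $\lambda$ be a partition of $n$. By a {\it tableau} of shape $\lambda$ we mean an arrangement of the elements of $[n]$ in the Young diagram of $\lambda$, one in each box. The {\it Specht polynomial} $f_T$ of a tableau $T$ has one factor $x_a-x_b$ for each pair of entries such that $a$ stands above $b$ in some column. Thus
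$$
\ytableausetup{mathmode, centertableaux, boxsize=1.2em}
T=\begin{ytableau}
2 & 5 & 3\\
4 & 1
\end{ytableau}
\qquad \text{gives} \qquad f_T=(x_2-x_4)(x_5-x_1).
$$
The Specht polynomials of shape $\lambda$ span a copy of the Specht module $V_\lambda$ of the symmetric group $\fS_n$, and they generate the {\it Specht ideal} $\ISp_\lambda \subset R$.

This paper concerns $\lambda=(n-d,d)$ with $1 \le d \le n/2$. Here $R/\ISp_\lambda$ is Cohen--Macaulay (\cite{EGL,Y}; see \cite{MW} for a proof by commutative algebra). Berkesch Zamaere, Griffeth and Sam \cite{BGS} computed $\Tor^R_i(K,\ISp_\lambda)$ as an $\fS_n$-module by means of rational Cherednik algebras, and Bowman, Norton and Simental \cite{BNS} later carried this approach much further. Shibata and Yanagawa found formulas for the differential maps, first for $d=2$ in \cite{SY1}, and then in general.

\begin{thm}[{\cite[Theorem~4.1]{SY2}}]\label{intro}
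The modules and maps of $\cF_\bullet^{(n-d,d)}$, recalled in \S3, form a minimal free resolution of $\ISp_{(n-d,d)}$.
\end{thm}

When $(n-d,d)=(5,3)$, for instance, the resolution reads
\begin{multline*}
0 \too V_{(2,1^6)}\otimes R(-8) \too V_{(2,2,1^4)}\otimes R(-7) \too V_{(3,3,1^2)}\otimes R(-5) \\
\too V_{(4,3,1)}\otimes R(-4) \too V_{(5,3)}\otimes R(-3) \too \ISp_{(5,3)} \too 0.
\end{multline*}
It has two linear strands, joined by a map of quadrics.

The proof in \cite{SY2} takes as input the Cohen--Macaulay property, the Hilbert series and a prime decomposition of Specht ideals. That the maps are well-defined rests on the computations with Garnir relations in \cite{SY1}. Exactness is shown by induction on $n$ through the branching rule, with separate arguments for $n=2d$, $n=2d+1$ and $n>2d+1$.

We give a proof which uses none of these. The idea is to resolve two larger modules first. We define linear complexes $\cZ^0_\bullet=0, \cZ^1_\bullet, \cZ^2_\bullet, \ldots$, each of which differs from the next by a sum of Koszul complexes, so that all are acyclic. A derivation $D$ maps $\cZ^d_\bullet$ to $\cZ^{d-1}_\bullet$. Its kernel is the first strand of $\cF^{(n-d,d)}_\bullet$, its cokernel is the second strand, and the quadratic map is the connecting homomorphism. In this way the formulas of \cite{SY2} are derived, and their well-definedness is automatic. Beyond the definition and irreducibility of Specht modules, we use only the two textbook facts (a) and (b) of \S2 and the acyclicity of Koszul complexes.

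Several ingredients have precedents. The operator $D$ is the lowering operator on squarefree polynomials, which McDaniel and Watanabe \cite{MW} applied to these ideals. The differential of $\cZ^m_\bullet$ has the same form as in Galetto's resolution \cite{G} of the ideal of all squarefree monomials of a fixed degree. The operators $\delta,\ve,D$ below come from the action of $\mathfrak{gl}(2|1)$ on the $n$-th tensor power of its natural representation, and Lemmas~\ref{embed} and \ref{count} are concrete forms of a case of the duality of Berele and Regev \cite{BR}; we prove them directly. Splicing two strands is familiar from the Buchsbaum--Rim complex (cf.\ \cite[\S A2.6]{E}).

In \S2 we realize the relevant Specht modules in an exterior algebra. In \S3 we recall $\cF^{(n-d,d)}_\bullet$ and recover it from $D$. Exactness is proved in \S4.

\section{Preliminaries}
For a tableau $T$, let $C(T) \subset \fS_n$ be the group of permutations preserving each column, and let $\{T\}$ be the {\it tabloid} of $T$, that is, its class modulo permutations within rows. In the vector space having the tabloids of shape $\lambda$ as a basis, the elements
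$$e(T)=\sum_{\sigma \in C(T)} \sgn(\sigma)\{\sigma T\}$$
span the {\it Specht module} $V_\lambda$. These modules are irreducible and pairwise non-isomorphic (\cite[Chapter~2]{Sa}). We use two standard facts (\cite[Exercises~4.6 and 4.44]{FH}).
\begin{itemize}
\item[(a)] If $U \subset K^l$ is the $\fS_l$-module spanned by the differences of the standard basis vectors, then $\bigwedge^i U \cong V_{(l-i,1^i)}$ for $0 \le i<l$.
\item[(b)] (Pieri's rule) For a partition $\nu$ of $n-m$, the $\fS_n$-module induced from the $\fS_{n-m}\times \fS_m$-module $V_\nu \otimes V_{(m)}$ is the direct sum of the $V_\lambda$ with $\lambda_1 \ge \nu_1 \ge \lambda_2 \ge \nu_2 \ge \cdots$, each taken once.
\end{itemize}

Let $E$ be the exterior algebra on $\theta_1,\ldots,\theta_n$ over the polynomial ring $K[y_1,\ldots,y_n]$. The group $\fS_n$ acts on $E$ by permuting both sets of variables. For $S \subset [n]$, put $y_S=\prod_{j \in S} y_j$, and let $s_k(S)$ be the $k$-th elementary symmetric polynomial in the $y_j$ with $j \in S$. For a sequence $A=(a_1,\ldots,a_l)$ of distinct elements of $[n]$, put $\theta_A=\theta_{a_1}\cdots\theta_{a_l}$. We write $A \setminus a_j$ for the sequence with $a_j$ omitted. Let $N_{m,i} \subset E$ be the $K$-span of the monomials $y_S\theta_A$ with $|S|=m$, $|A|=i$ and $S \cap A=\emptyset$.

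On $E \otimes_K R$ we have the $R$-linear operators
$$
\delta=\sum_{j} \frac{\partial}{\partial\theta_j}, \qquad
\ve=\sum_{j} y_j\frac{\partial}{\partial\theta_j}, \qquad
\kappa=\sum_{j} x_j\frac{\partial}{\partial\theta_j}, \qquad
D=\sum_{j} \frac{\partial}{\partial y_j}.
$$
The first three are the Koszul differentials sending $\theta_j$ to $1$, $y_j$ and $x_j$; for example, $\kappa\theta_A=\sum_j(-1)^{j-1}x_{a_j}\theta_{A\setminus a_j}$. They are linear over $R[y_1,\ldots,y_n]$, have square zero, and anticommute with one another. The derivation $D$ commutes with $\kappa$. Note that $\delta N_{m,i} \subset N_{m,i-1}$ and $\ve N_{m,i}\subset N_{m+1,i-1}$. Set
\begin{equation}\label{omega}
\omega_A:=\delta\ve\,\theta_A=\sum_{j<k}(-1)^{j+k-1}(y_{a_j}-y_{a_k})\,\theta_{A\setminus\{a_j,a_k\}}.
\end{equation}
Then $D\omega_A=0$, and since $\kappa$ commutes with $\delta\ve$,
\begin{equation}\label{kappa}
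\kappa\,\omega_A=\sum_j(-1)^{j-1}x_{a_j}\,\omega_{A\setminus a_j}.
\end{equation}

From now on, every tableau has a shape $(p,q,1^i)$ with $p \ge q \ge 1$ and $i \ge 0$, and its entries are named as follows:
\begin{equation}\label{T}
\ytableausetup{mathmode, boxsize=2.2em}
T=\begin{ytableau}
a_1 & b_2 & \cdots & b_q & b_{q+1} & \cdots & b_p\\
a_2 & c_2 & \cdots & c_q\\
\vdots\\
a_{i+2}
\end{ytableau}
\end{equation}
We put $A=(a_1,\ldots,a_{i+2})$, $B=\{b_{q+1},\ldots,b_p\}$ and $g_T=\prod_{k=2}^q(y_{b_k}-y_{c_k})$.

\begin{lem}\label{embed}
Let $\lambda=(p,q,1^i)$ and $q \le m \le p$. There is an injective $\fS_n$-homomorphism $\iota_m: V_\lambda \to N_{m,i}$ sending $e(T)$ to
$$[T]_m:=\omega_A\, g_T\, s_{m-q}(B)$$
for every $T$. Moreover, $D\iota_q=0$, and $D\iota_m=(p-m+1)\,\iota_{m-1}$ for $m>q$.
\end{lem}

\begin{proof}
The element
$$\mu(T)=y_{a_2}y_{c_2}\cdots y_{c_q}\cdot s_{m-q}(\{a_1,b_2,\ldots,b_p\})\cdot\theta_{a_3}\cdots\theta_{a_{i+2}} \in N_{m,i}$$
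depends only on the tabloid $\{T\}$, and $\mu(\sigma T)=\sigma\mu(T)$. Hence $\mu$ induces an $\fS_n$-homomorphism on $V_\lambda$, which sends $e(T)$ to $\sum_{\sigma\in C(T)}\sgn(\sigma)\,\sigma\mu(T)$. A monomial of $\mu(T)$ containing $y_{a_1}$, or $y_{b_k}$ with $k \le q$, is fixed by the transposition $(a_1\ a_2)$ or $(b_k\ c_k)$, so it contributes nothing. We may therefore replace the middle factor by $s_{m-q}(B)$ and sum column by column. The first column gives $-i!\,\omega_A$ by \eqref{omega}, and the $k$-th column gives $y_{c_k}-y_{b_k}$ for $2 \le k \le q$. The sum is thus $(-1)^q\,i!\,[T]_m$, and $\iota_m$ exists. It is injective because $[T]_m \ne 0$ and $V_\lambda$ is irreducible. The last assertion follows from $D\omega_A=Dg_T=0$ and $Ds_k(B)=(|B|-k+1)s_{k-1}(B)$.
\end{proof}

Let $P(m,i)$ be the set of partitions $(p,q,1^i)$ of $n$ with $1 \le q \le m \le p$. Define two subspaces of $N_{m,i}$ by
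$$Z_{m,i}:=\bigoplus_{\lambda\in P(m,i)}\iota_m(V_\lambda), \qquad W_{m,i}:=N_{m,i}\cap\Ker\delta.$$
The sum is direct, as its terms are non-isomorphic irreducible modules.

The space $W_{m,i}$ is easy to describe. For $S \subsetneq [n]$, let $U_S$ be the span of the differences $\theta_j-\theta_k$ with $j,k \notin S$. If we fix $k \notin S$, every element of the exterior algebra over $K$ on $\{\theta_j \mid j\notin S\}$ has the form $u+\theta_k v$ with $u,v \in \bigwedge U_S$, and $\delta(u+\theta_kv)=v$. So for $m<n$ we have
\begin{equation}\label{W}
W_{m,i}=\bigoplus_{|S|=m} y_S\cdot{\textstyle\bigwedge^i} U_S.
\end{equation}

\begin{lem}\label{count}
Let $0 \le m<n$. Then $W_{m,0}=Z_{m,0}\oplus K s_m([n])$, and
$$0 \too Z_{m,i} \too W_{m,i} \stackrel{\ve}{\too} Z_{m+1,i-1} \too 0$$
is exact for every $i \ge 1$.
\end{lem}

\begin{proof}
Put $l=n-m-i$. By \eqref{W} and (a), $W_{m,i}$ is zero if $l \le 0$, and is induced from $V_{(l,1^i)}\otimes V_{(m)}$ otherwise. In the latter case (b) gives its constituents.

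For $i=0$, they are indexed by the $(p,q)$ with $p \ge l \ge q \ge 0$, that is, by $(n)$ and the members of $P(m,0)$. This proves the first assertion. For $i \ge 1$, they are indexed by the $(p,q,1^i)$ and the $(p,q,1^{i-1})$ with $p \ge l \ge q \ge 1$. Since $p+q$ equals $l+m$ and $l+m+1$ respectively, these are the members of $P(m,i)$ and of $P(m+1,i-1)$. So, whatever $l$ is,
$$\dim W_{m,i} \le \dim Z_{m,i}+\dim Z_{m+1,i-1}.$$
On the other hand, $[T]_m=-\ve\delta(\theta_A\,g_T\,s_{m-q}(B))$, and the argument of $\ve\delta$ lies in $N_{m-1,i+2}$. Hence $Z_{m,i}\subset W_{m,i}\cap\Ker\ve$, and the same formula for $(m+1,i-1)$ gives $Z_{m+1,i-1}\subset\ve W_{m,i}$. By the inequality above, both inclusions are equalities.
\end{proof}

\section{Construction of the free resolution}
Fix $d$ with $1 \le d \le n/2$, and put $r=n-2d$. Following \cite{SY2}, the terms of
$$\cF_\bullet^{(n-d,d)}: 0 \too F_{n-d-1} \stackrel{\partial_{n-d-1}}{\too} \cdots \stackrel{\partial_2}{\too} F_1 \stackrel{\partial_1}{\too} F_0 \too 0$$
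are
$$
F_i=\begin{cases}
V_{(n-d-i,\,d,\,1^i)}\otimes_K R(-d-i) & (0 \le i \le r),\\
V_{(d-1,\,n-d-i,\,1^{i+1})}\otimes_K R(-d-i-1) & (r<i \le n-d-1).
\end{cases}
$$
The maps involve three operations on the tableau \eqref{T}. In each of them, entries are taken out of the first column, and the rest of that column is closed up in its original order.
\begin{itemize}
\item $T^j$ is obtained by moving $a_j$ to the end of the first row.
\item If $p=q$ and $j<k$, then $T_{j,k}$ is obtained by moving $a_j$ and $a_k$ to a new last column, with $a_j$ on top.
\item If $b \in B$, then $T_j^b$ is obtained by exchanging $b$ with $b_{q+1}$ and moving $a_j$ to the end of the second row, where it stands under $b$.
\end{itemize}
With $j$ and $k$ running over the positions in the first column, set
\begin{equation}\label{diff}
\partial_i(e(T)\otimes 1)=\begin{cases}
\displaystyle \sum_j(-1)^{j-1}e(T^j)\otimes x_{a_j} & (1 \le i \le r),\\[3ex]
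\displaystyle \sum_{j<k}(-1)^{j+k-1}e(T_{j,k})\otimes x_{a_j}x_{a_k} & (i=r+1),\\[3ex]
\displaystyle \sum_j\sum_{b\in B}(-1)^{j-1}e(T_j^b)\otimes x_{a_j} & (i \ge r+2).
\end{cases}
\end{equation}
The augmentation $\partial_0:F_0\to\ISp_{(n-d,d)}$ is given by $e(T)\otimes 1\mapsto f_T$.

\begin{rem}
In \cite{SY2}, the sum over $b \in B$ is written as a sum over a set $H$ of transpositions $(b_{q+1}\ b)$. The identity, which corresponds to $b=b_{q+1}$, has to be counted in $H$, as it is in the example of shape $(4,3)$ given there.
\end{rem}

We now build a complex in which these formulas arise by themselves. Put $\cW^m_i=W_{m,i}\otimes_K R$ and $\cZ^m_i=Z_{m,i}\otimes_K R$. Since $\kappa$ anticommutes with $\delta$, it makes $\cW^m_\bullet$ a complex. We have $\cZ^0_\bullet=0$, and $\cZ^m_i=\ve\cW^{m-1}_{i+1}$ for $1 \le m \le n$ by Lemma~\ref{count}. Since $\kappa$ anticommutes with $\ve$, it makes $\cZ^m_\bullet$ a complex as well.

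By Lemma~\ref{embed}, $D$ is a chain map $\cZ^d_\bullet\to\cZ^{d-1}_\bullet$. Denote its kernel, image and cokernel by $\cL_\bullet$, $\cI_\bullet$ and $\cQ_\bullet$. The same lemma shows that $D$ kills the summands of $\cZ^d_i$ with $q=d$, maps the others isomorphically onto the summands of the same shape in $\cZ^{d-1}_i$, and misses exactly those with $p=d-1$. Hence we have isomorphisms of $R$-modules
\begin{equation}\label{ident}
\iota_d:F_i \stackrel{\sim}{\too} \cL_i \quad (0 \le i \le r), \qquad
\iota_{d-1}:F_i \stackrel{\sim}{\too} \cQ_{i+1} \quad (r<i\le n-d-1),
\end{equation}
and all other terms of $\cL_\bullet$ and $\cQ_\bullet$ vanish.

\begin{ex}
Let $n=8$ and $d=3$. The table lists the pairs $(p,q)$ for which the shape $(p,q,1^i)$ occurs. Its first two rows make up $\cZ^3_\bullet$, and its last two rows make up $\cZ^2_\bullet$. Deleting the middle row leaves the five shapes seen in \S1.
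$$
\small
\begin{array}{c|cccccc}
i & 0 & 1 & 2 & 3 & 4 & 5\\ \hline
\cL_i & (5,3) & (4,3) & (3,3) & & & \\
\cI_i & (7,1),(6,2) & (6,1),(5,2) & (5,1),(4,2) & (4,1),(3,2) & (3,1) & \\
\cQ_i & & & & & (2,2) & (2,1)
\end{array}
$$
\end{ex}

As $\cL_{r+1}=\cQ_{r+1}=0$, the map $D:\cZ^d_{r+1}\to\cZ^{d-1}_{r+1}$ is bijective, and we can form
$$\gamma:=\kappa D^{-1}\kappa:\cZ^{d-1}_{r+2}\too\cZ^d_r.$$
From $\kappa^2=0$ and $\kappa D=D\kappa$ we get $\gamma D=0$, $D\gamma=0$, $\gamma\kappa=0$ and $\kappa\gamma=0$. Thus $\gamma$ induces a map $\cQ_{r+2}\to\cL_r$, and
$$\cG_\bullet: \ \cdots \stackrel{\kappa}{\too} \cQ_{r+3} \stackrel{\kappa}{\too} \cQ_{r+2} \stackrel{\gamma}{\too} \cL_r \stackrel{\kappa}{\too} \cdots \stackrel{\kappa}{\too} \cL_0 \too 0$$
is a complex, with $\cL_0$ in homological degree $0$.

\begin{prop}\label{same}
Under \eqref{ident}, the formulas \eqref{diff} describe the map $\kappa$ for $1 \le i \le r$, the map $\gamma$ for $i=r+1$, and the map $(i-r)\kappa$ for $i \ge r+2$. In particular, they are well-defined, and $\cF^{(n-d,d)}_\bullet$ is a complex with the same homology as $\cG_\bullet$. The map $\partial_0$ is also well-defined, and $\partial_0\partial_1=0$.
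\end{prop}

\begin{proof}
Take $e(T)\otimes 1\in F_i$. If $1 \le i \le r$, then $[T]_d=\omega_Ag_T$ and $[T^j]_d=\omega_{A\setminus a_j}g_T$, so the claim is \eqref{kappa}.

Let $i>r$. Then $|B|=i-r-1$ and $[T]_{d-1}=\omega_Ag_Ty_B$. By \eqref{kappa},
$$\kappa[T]_{d-1}=\sum_j(-1)^{j-1}x_{a_j}v_j, \qquad \text{where } v_j=\omega_{A\setminus a_j}\,g_T\,y_B.$$
We have $[T^j]_d=y_{a_j}v_j$ and $[T^b_j]_{d-1}=\omega_{A\setminus a_j}\,g_T\,(y_b-y_{a_j})\,y_{B\setminus\{b\}}$. The Leibniz rule therefore gives
\begin{equation}\label{key}
D[T^j]_d+\sum_{b\in B}[T^b_j]_{d-1}=(|B|+1)\,v_j=(i-r)\,v_j.
\end{equation}
The first term vanishes in $\cQ_\bullet$, which proves the claim for $i \ge r+2$. If $i=r+1$, then $B=\emptyset$, and \eqref{key} says that $D^{-1}v_j=[T^j]_d=y_{a_j}\omega_{A\setminus a_j}g_T$. Using \eqref{kappa} once more, we find
\begin{align*}
\gamma[T]_{d-1}&=\kappa\Bigl(\sum_j(-1)^{j-1}x_{a_j}y_{a_j}\,\omega_{A\setminus a_j}\,g_T\Bigr)\\
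&=\sum_{j<k}(-1)^{j+k-1}x_{a_j}x_{a_k}\,\omega_{A\setminus\{a_j,a_k\}}\,g_T\,(y_{a_j}-y_{a_k})\\
&=\sum_{j<k}(-1)^{j+k-1}x_{a_j}x_{a_k}[T_{j,k}]_d.
\end{align*}

Finally, let $\pi:R[y_1,\ldots,y_n]\to R$ be the substitution $y_j\mapsto x_j$. For $T$ of shape $(n-d,d)$ we have $\pi[T]_d=f_T$, so $\partial_0$ is the restriction of $\pi$ to $\cL_0$. On $\cZ^d_1$ we have $\pi\kappa=\pi\ve=0$. Since the image of $\cG_1\to\cG_0$ lies in $\kappa\cZ^d_1$, it follows that $\partial_0\partial_1=0$.
\end{proof}

\section{The proof of the main theorem}
We can now prove Theorem~\ref{intro}, in the following precise form.

\begin{thm}\label{main}
For all $1 \le d \le n/2$, the complex $\cF^{(n-d,d)}_\bullet$, with the differential maps \eqref{diff} and the augmentation $\partial_0$, is a minimal graded free resolution of $\ISp_{(n-d,d)}$.
\end{thm}

The acyclicity comes from the next statement.

\begin{prop}\label{acyclic}
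Let $0 \le m \le n-1$. Then $H_i(\cZ^m_\bullet)=0$ for $i>0$, and $H_0(\cZ^m_\bullet)$ is a torsion-free $R$-module of rank $m$.
\end{prop}

\begin{proof}
The case $m=0$ is trivial. Assume the assertion for some $m \le n-2$. Since $\kappa(\theta_j-\theta_k)=x_j-x_k$, the decomposition \eqref{W} shows that $\cW^m_\bullet$ is a direct sum of Koszul complexes, each on $n-m-1\ge 1$ linearly independent linear forms. So $H_i(\cW^m_\bullet)=0$ for $i>0$, and $H_0(\cW^m_\bullet)$ is a torsion module. Lemma~\ref{count} gives an exact sequence of complexes
$$0 \too \cZ^m_\bullet\oplus R \too \cW^m_\bullet \stackrel{\ve}{\too} \cZ^{m+1}_{\bullet-1} \too 0,$$
where $R$ is placed in homological degree $0$ and the last complex carries the differential $-\kappa$. It yields $H_i(\cZ^{m+1}_\bullet)\cong H_i(\cZ^m_\bullet)=0$ for $i>0$, and an exact sequence
$$0 \too H_0(\cZ^{m+1}_\bullet) \too H_0(\cZ^m_\bullet)\oplus R \too H_0(\cW^m_\bullet) \too 0.$$
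Hence $H_0(\cZ^{m+1}_\bullet)$ is torsion-free of rank $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Proposition~\ref{acyclic} to the exact sequences
$$0\to\cI_\bullet\to\cZ^{d-1}_\bullet\to\cQ_\bullet\to0
\qquad\text{and}\qquad
0\to\cL_\bullet\to\cZ^d_\bullet\stackrel{D}{\to}\cI_\bullet\to0.$$
The first gives $H_{i+2}(\cQ_\bullet)\cong H_{i+1}(\cI_\bullet)$ for $i \ge 0$. It also gives $H_0(\cI_\bullet)=H_0(\cZ^{d-1}_\bullet)$, because $\cQ_0=\cQ_1=0$. Composing with the connecting maps of the second, we obtain maps
$$\gamma_i:H_{i+2}(\cQ_\bullet)\too H_i(\cL_\bullet),$$
which are bijective for $i \ge 1$, and an exact sequence
\begin{equation}\label{four}
0 \too H_2(\cQ_\bullet) \stackrel{\gamma_0}{\too} H_0(\cL_\bullet) \too H_0(\cZ^d_\bullet) \too H_0(\cZ^{d-1}_\bullet) \too 0.
\end{equation}
By the definition of connecting maps, $\gamma_r$ is induced by $\kappa D^{-1}\kappa=\gamma$. As $\cL_\bullet$ lives in degrees $\le r$ and $\cQ_\bullet$ in degrees $\ge r+2$, we have
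$$H_i(\cG_\bullet)=\begin{cases}
\Cok\gamma_i & (0 \le i \le r),\\
\Ker\gamma_{i-1} & (i>r).
\end{cases}$$
So $H_i(\cG_\bullet)=0$ for $i>0$. By \eqref{four} and Proposition~\ref{acyclic}, $H_0(\cG_\bullet)=\Cok\gamma_0$ is torsion-free of rank $d-(d-1)=1$.

By Proposition~\ref{same}, the same holds for $\cF^{(n-d,d)}_\bullet$, and $\partial_0$ induces a surjection from $H_0(\cF^{(n-d,d)}_\bullet)$ onto the non-zero ideal $\ISp_{(n-d,d)}$. Its kernel is torsion-free of rank $0$, hence is zero. Thus $\cF^{(n-d,d)}_\bullet$ is a free resolution of $\ISp_{(n-d,d)}$. The maps \eqref{diff} preserve degrees, and their entries are linear or quadratic forms, so the resolution is graded and minimal.
\end{proof}

\begin{rem}
(1) The maps \eqref{diff} commute with $\fS_n$, so Theorem~\ref{main} contains the description of $\Tor^R_i(K,\ISp_{(n-d,d)})$ given in \cite{BGS}. It also shows that $R/\ISp_{(n-d,d)}$ has projective dimension $n-d$. This is the height of the ideal (see \cite{Y}), so the Cohen--Macaulay property is a consequence of the proof.

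(2) The modules $H_0(\cZ^m_\bullet)$ with $m \le d$ have a concrete meaning. Let $t$ be a new variable. The substitution $y_j\mapsto x_j-t$ turns $\ve+t\delta$ into $\kappa$, so it induces a map $H_0(\cZ^m_\bullet)\to R[t]$. For $T$ of shape $(n-q,q)$ with $1 \le q \le m$, the image of $[T]_m$ has degree $m-q$ in $t$. The image of the map therefore has rank $m$, and the map is injective by Proposition~\ref{acyclic}. Under these embeddings $D$ becomes $-d/dt$, and \eqref{four} exhibits $\ISp_{(n-d,d)}$ as the set of elements of $H_0(\cZ^d_\bullet)\subset R[t]$ which do not involve $t$.
\end{rem}

\end{document}
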